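\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\SA}{\mathrm{SA}}
\newcommand{\SVB}{\mathrm{SVB}}
\newcommand{\VB}{\mathrm{VB}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\J}{\mathcal{J}}

\begin{document}

\title{Birman's conjecture for singular Artin monoids\\ of spherical type and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Birman's conjecture, in its form for Artin groups, asserts that the desingularisation map from a singular Artin monoid to the integral group ring of the Artin group is injective. We prove it for every Artin group of spherical type, and also for those of FC type, of dimension two, and of type $\widetilde A_n$. We deduce the corresponding conjecture for singular virtual braids. The main step is a cancellation argument in the group ring, based on Tits' abelianisation of the pure Artin group.

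For the remaining Artin groups, we reduce the conjecture to elements with at most two singular crossings.
\end{abstract}

{\small\noindent 2020 MSC: 20F36, 20F55, 20M05, 16S34.\\
Keywords and phrases: Artin groups, pure Artin groups, singular braids, singular Artin monoids, desingularisation map, virtual braids.

\tableofcontents}

\section{Introduction}

This article carries a method from the study of interval groups over to singular braids. In \cite{BHNR}, Baumeister, Holt, Neaime and Rees distinguish certain interval groups from Artin groups by means of a theorem of Tits \cite{Tits}. That theorem says that the abelianisation of a pure Artin group is free on the reflections, and so it labels every conjugate of the square of a standard generator by a reflection. We use these labels to control cancellation in the group ring.

Let $A$ be an Artin group with standard generators $\sigma_s$. The singular Artin monoid $\SA$ (see Definition~\ref{DefSA}) has an additional generator $\tau_s$ for each $s$. In type $A_{n-1}$ it is the monoid of singular braids of Baez \cite{Baez} and Birman \cite{Birman}, and $\tau_s$ is a double point. The general definition is due to Corran \cite{Corran}. The \emph{desingularisation map} is the multiplicative homomorphism
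$$\eta:\SA\longrightarrow \Z[A],\qquad \sigma_s^{\pm1}\mapsto\sigma_s^{\pm1},\qquad \tau_s\mapsto \sigma_s-\sigma_s^{-1},$$
which underlies the theory of Vassiliev invariants of braids.

In \cite{Birman}, Birman conjectures that $\eta$ is injective for the braid groups. Paris proves this in \cite{Paris04}, using the decomposition of a pure braid group as an iterated semidirect product of free groups. The same statement for an arbitrary Artin group is also called \emph{Birman's conjecture}. It is proved for right-angled Artin groups by Godelle and Paris \cite{GP05} and for dihedral type by East \cite{East}, and partial results are due to Antony \cite{Antony}. To our knowledge it has remained open for the spherical types $D_n$ with $n\ge4$, $E_6$, $E_7$, $E_8$, $F_4$, $H_3$ and $H_4$. Our main result covers all of these.

\begin{mainthm}\label{ThmA}
The desingularisation map is injective for every Artin group of spherical type.

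More generally, it is injective provided that each irreducible standard parabolic subgroup without labels $\infty$ is of spherical type, or is of type $\widetilde A_n$, or has a $\mathrm{CAT}(0)$ Deligne complex. In particular, Birman's conjecture holds for all Artin groups of FC type, and for all two-dimensional or locally reducible Artin groups.
\end{mainthm}

The proof has two parts. In Section~\ref{SecCriterion} we show that injectivity follows from two conditions on pairs of singular crossings (Theorem~\ref{ThmCriterion}). In Section~\ref{SecInj} we verify these conditions. The spherical case is Proposition~\ref{PropSpherical}. Its proof is uniform in the type, so we also obtain a short new proof of the theorem of Paris.

In \cite{CG}, Cisneros de la Cruz and Gandolfi formulate the analogous conjecture for the monoid $\SVB_n$ of singular virtual braids and the virtual braid group $\VB_n$. We prove it in Section~\ref{SubVirtual}.

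\begin{mainthm}\label{ThmB}
The desingularisation map $\SVB_n\to\Z[\VB_n]$ is injective for every $n$.
\end{mainthm}

We do not prove Birman's conjecture for all Artin groups. In general we have the following reduction. It is the only one of our results that depends on the recent preprint \cite{OAI}.

\begin{mainthm}\label{ThmC}
Let $A$ be any Artin group of finite rank. Then $\eta$ is injective if and only if it is injective on the elements with at most two singular crossings. Moreover, if Birman's conjecture holds for each irreducible standard parabolic subgroup of $A$ without labels $\infty$, then it holds for $A$.
\end{mainthm}

The new ingredient is the cancellation argument of Proposition~\ref{PropKey}. The idea of working with the conjugates of the elements $\tau_s\sigma_s$ is taken from \cite{Paris04,GP05}. The first of our two conditions is a form of the Fenn--Rolfsen--Zhu property \cite{FRZ}, which is established for FC type in \cite{GP05}. The tools of Section~\ref{SecInj} have their origin in \cite{Paris97,Godelle,LeeLee,CGGW}, and we include proofs of the forms that we need.

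\section{A criterion for injectivity}\label{SecCriterion}

\subsection{Artin groups}

Let $\Gamma$ be a Coxeter graph with finite vertex set $S$ and labels $m_{sr}\in\{2,3,\dots,\infty\}$. For $s\ne r$ with $m_{sr}<\infty$, put
$$d_{s,r}:=\underbrace{\sigma_r\sigma_s\sigma_r\cdots}_{m_{sr}-1\ \text{factors}},\qquad
s*r:=\begin{cases}s&\text{if $m_{sr}$ is even,}\\ r&\text{if $m_{sr}$ is odd.}\end{cases}$$
The Artin group $A=A(\Gamma)$ has generators $\sigma_s$ $(s\in S)$ and relations $\sigma_sd_{s,r}=d_{s,r}\sigma_{s*r}$. Let $W$ be the Coxeter group, $T$ its set of reflections, and $\PA$ the kernel of $A\to W$. Let $\ell:A\to\Z$ be the homomorphism with $\ell(\sigma_s)=1$ for all $s$.

For $X\subseteq S$, the standard parabolic subgroup $A_X:=\langle\sigma_s\mid s\in X\rangle$ is the Artin group of the full subgraph $\Gamma_X$, by \cite{vdL}. Its conjugates are the parabolic subgroups. We call $X$ \emph{spherical} if the subgroup $W_X$ generated by $X$ is finite.

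\subsection{Singular Artin monoids}

\begin{definition}\label{DefSA}
The singular Artin monoid $\SA=\SA(\Gamma)$ has generators $\sigma_s,\sigma_s^{-1},\tau_s$ $(s\in S)$. Its relations are $\sigma_s\sigma_s^{-1}=\sigma_s^{-1}\sigma_s=1$, the relations of $A$, and
$$\sigma_s\tau_s=\tau_s\sigma_s,\qquad \tau_sd_{s,r}=d_{s,r}\tau_{s*r}\ \ (m_{sr}<\infty),\qquad \tau_s\tau_r=\tau_r\tau_s\ \ (m_{sr}=2).$$
The number of letters $\tau_s$ in any word for an element is its number of singular crossings.
\end{definition}

There is a homomorphism $\SA\to A$, written $x\mapsto\bar x$, that sends both $\sigma_s$ and $\tau_s$ to $\sigma_s$. It allows us to regard $A$ as a group of units of $\SA$. Put $\delta_s:=\tau_s\sigma_s$. The defining relations give
\begin{equation}\label{EqDelta}
\sigma_s\delta_s=\delta_s\sigma_s,\qquad \delta_sd_{s,r}=d_{s,r}\delta_{s*r}\ \ (m_{sr}<\infty),\qquad \delta_s\delta_r=\delta_r\delta_s\ \ (m_{sr}=2).
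\end{equation}
For $X\subseteq S$ we define
$$\Omega_X:=\{g\delta_sg^{-1}\mid g\in A_X,\ s\in X\}\subseteq\SA,\qquad \Omega:=\Omega_S.$$
If $\omega=g\delta_sg^{-1}$, then $\bar\omega=g\sigma_s^2g^{-1}\in\PA$ and $\eta(\omega)=\bar\omega-1$.

\begin{lemma}\label{LemForm}
Every $x\in\SA$ can be written as $x=\omega_1\cdots\omega_d\,g$ with $\omega_i\in\Omega$ and $g\in A$. The element $\eta(x)$ is non-zero, and it determines $d$ and $g$.
\end{lemma}

\begin{proof}
Substitute $\delta_s\sigma_s^{-1}$ for $\tau_s$ and move all elements of $A$ to the right. Then $\eta(x)=(\bar\omega_1-1)\cdots(\bar\omega_d-1)g$. For the grading of $\Z[A]$ by $\ell$, the lowest component of this element is $(-1)^dg$, and the highest has degree $\ell(g)+2d$.
\end{proof}

\subsection{The abelianisation of the pure Artin group}

Let $\Z^{(T)}$ be the free abelian group with basis $(e_t)_{t\in T}$.

\begin{theorem}[Tits {\cite[Theorem 2.5]{Tits}}]\label{ThmTits}
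There is a homomorphism $\nu:\PA\to\Z^{(T)}$ such that $\nu(g\sigma_s^2g^{-1})=e_{wsw^{-1}}$ whenever $s\in S$ and $g\in A$ has image $w$ in $W$.
\end{theorem}

Tits shows that $\nu$ is the abelianisation map, but we need only its existence. This can be seen directly: $\sigma_s\mapsto(e_s,s)$ defines a homomorphism $A\to\Z^{(T)}\rtimes W$, whose restriction to $\PA$ is $2\nu$.

We define the \emph{label} of $\omega\in\Omega$ to be the reflection $t$ with $\nu(\bar\omega)=e_t$. Conjugation by $\PA$ preserves labels.

\begin{lemma}\label{LemLabel}
Two elements of $\Omega$ that commute and have the same label are equal.
\end{lemma}

\begin{proof}
Let $F$ be the monoid with generators $[\omega]$ $(\omega\in\Omega)$, subject only to the relations that generators with different labels commute. It is the direct sum of one free monoid for each label. The conjugation action of $A$ on $\Omega$ induces an action on $F$. By \eqref{EqDelta}, the assignment
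$$\sigma_s\mapsto(1,\sigma_s),\qquad\tau_s\mapsto([\delta_s],\sigma_s^{-1})$$
respects the relations of $\SA$, and so defines a homomorphism $\SA\to F\rtimes A$. It sends $\omega\in\Omega$ to $([\omega],1)$. Since distinct generators of a free monoid do not commute, the lemma follows.
\end{proof}

\subsection{Cancellation in the group ring}

\begin{definition}\label{DefB}
A subset $X\subseteq S$ has property (B) if the following hold for all $\omega,\omega'\in\Omega_X$.
\begin{itemize}
\item[(B1)] If $\bar\omega^k=\bar\omega'^{\,k}$ for some $k\ge1$, then $\omega=\omega'$.
\item[(B2)] If $\bar\omega$ and $\bar\omega'$ commute in $A$, then $\omega$ and $\omega'$ commute in $\SA$.
\end{itemize}
We say that $\Gamma$ has property (B) if $S$ has.
\end{definition}

If the graph $\Gamma_X$ has property (B), then so has the subset $X$ of $S$. Indeed, the natural map $\SA(\Gamma_X)\to\SA(\Gamma)$ is injective on $A(\Gamma_X)$, and it sends the set $\Omega$ of $\Gamma_X$ onto $\Omega_X$.

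\begin{proposition}\label{PropKey}
Suppose that $\Gamma$ has property {\rm (B)}. Let $\omega,\omega_1,\dots,\omega_d\in\Omega$ satisfy
$$(\bar\omega_1-1)\cdots(\bar\omega_d-1)\in(\bar\omega-1)\,\Z[A].$$
Then there is an index $j$ such that $\omega_j=\omega$ and $\omega$ commutes with $\omega_1,\dots,\omega_{j-1}$.
\end{proposition}

\begin{proof}
Put $u:=\bar\omega$ and $u_i:=\bar\omega_i$. Let $N$ be the right permutation module of $\PA$ whose $\Z$-basis is the set of cosets $\langle u\rangle p$ with $p\in\PA$. Let $f_0$ be the basis element $\langle u\rangle$, and put $f_i:=f_{i-1}(u_i-1)$. We have $f_0(u-1)=0$, and $N$ is contained in $\Z[\langle u\rangle\backslash A]$. So the hypothesis gives $f_d=0$.

Let $U$ be the conjugacy class of $u$ in $\PA$. For $m\in U$, let $N_m$ be the span of the cosets $\langle u\rangle p$ with $p^{-1}up=m$. Then
$$N=\bigoplus_{m\in U}N_m,\qquad N_m\,p=N_{p^{-1}mp}\quad(p\in\PA).$$
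For $f\in N$, let $\Supp(f)$ be the finite set of $m\in U$ for which the component $f_m$ is non-zero.

Let $v=\bar\omega'$ with $\omega'\in\Omega$, and let $m\in U$. Then $m=\bar\omega''$ for some $\omega''\in\Omega$ with the same label as $\omega$. We record three facts.
\begin{itemize}
\item[(i)] \emph{If $v$ does not commute with $m$, then the elements $v^{-k}mv^k$ $(k\in\Z)$ are distinct.}

Otherwise $mv^km^{-1}=v^k$ for some $k\ge1$. Then (B1) gives $m\omega'm^{-1}=\omega'$, and hence $mvm^{-1}=v$.

\item[(ii)] \emph{If $v$ commutes with $m$ and $v\ne m$, then $\nu(v)\ne\nu(u)$. In particular, distinct elements of $U$ do not commute.}

By (B2), the distinct elements $\omega'$ and $\omega''$ commute. By Lemma~\ref{LemLabel}, their labels differ.

\item[(iii)] \emph{If $v$ commutes with $m$ and $v\ne m$, then $v-1$ maps $N_m$ injectively to itself.}

The element $v$ permutes the basis of $N_m$. If $\langle u\rangle pv^k=\langle u\rangle p$, then $k\nu(v)\in\Z\nu(u)$. By (ii), $\nu(v)$ and $\nu(u)$ are different basis vectors, so $k=0$. Thus all orbits of $\langle v\rangle$ on the basis are infinite, and $v$ fixes no non-zero element of $N_m$.
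\end{itemize}

Now let $f\in N$, and suppose that some $m\in\Supp(f)$ does not commute with $v$. By (i), the elements $m_k:=v^{-k}mv^k$ are distinct. Let $a$ and $b$ be the least and the greatest $k$ with $m_k\in\Supp(f)$. Then $f(v-1)$ has the non-zero component $-f_{m_a}$ at $m_a$, and the non-zero component $f_{m_b}v$ at $m_{b+1}$. Hence
\begin{equation}\label{EqTwo}
|\Supp(f(v-1))|\ge2 .
\end{equation}
Suppose instead that $v$ commutes with every element of $\Supp(f)$, and that $|\Supp(f)|\ge2$. Then $v\notin\Supp(f)$ by (ii), so $\Supp(f(v-1))=\Supp(f)$ by (iii). Therefore \eqref{EqTwo} holds whenever $|\Supp(f)|\ge2$. As $f_d=0$, it follows that $|\Supp(f_i)|\le1$ for every $i$.

We have $\Supp(f_0)=\{u\}$. By (iii), the support of $f_i$ remains $\{u\}$ as long as the $u_i$ commute with $u$ and differ from $u$. Since $f_d=0$, there is a least index $j$ such that $u_j$ either equals $u$ or does not commute with $u$. The second alternative would give $|\Supp(f_j)|\ge2$ by \eqref{EqTwo}. So $u_j=u$, and $u$ commutes with $u_1,\dots,u_{j-1}$. The assertion follows from (B1) and (B2).
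\end{proof}

\begin{theorem}\label{ThmCriterion}
If $\Gamma$ has property {\rm (B)}, then $\eta:\SA\to\Z[A]$ is injective.
\end{theorem}

\begin{proof}
By Lemma~\ref{LemForm}, it is enough to show that
$$(\bar\omega_1-1)\cdots(\bar\omega_d-1)=(\bar\omega'_1-1)\cdots(\bar\omega'_d-1)$$
implies $\omega_1\cdots\omega_d=\omega'_1\cdots\omega'_d$. We use induction on $d$, the case $d=0$ being trivial. Apply Proposition~\ref{PropKey} with $\omega=\omega'_1$. It allows us to reorder the $\omega_i$, without changing their product, so that $\omega_1=\omega_1'$. The element $\bar\omega_1$ has infinite order, so $\bar\omega_1-1$ is not a zero divisor in $\Z[A]$. We cancel it and apply the induction hypothesis.
\end{proof}

\section{Injectivity results}\label{SecInj}

In this section we verify property (B). We treat spherical type by means of the positive monoid, and deduce type $\widetilde A_n$ from it. We then pass to larger Artin groups through their actions on complexes of cosets.

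\subsection{Spherical type}

Let $A$ be of spherical type, let $A^+$ be the submonoid generated by the $\sigma_s$, and write $a\preceq b$ if $a^{-1}b\in A^+$. We use the following facts from \cite{BS}.
\begin{itemize}
\item[(a)] The monoid $A^+$ is presented by the relations of $A$.
\item[(b)] Every non-empty subset of $A^+$ has a greatest lower bound for $\preceq$.
\item[(c)] For $s\ne r$, the least upper bound of $\sigma_s$ and $\sigma_r$ is $\sigma_sd_{s,r}$.
\item[(d)] There is a central element $z\in A^+$, the square of the fundamental element, such that $A=\bigcup_{n\ge0}z^{-n}A^+$.
\end{itemize}

Let $s\ne r$ and $h\in A^+$. By (c), if $\sigma_r\preceq\sigma_sh$ then $d_{s,r}\preceq h$, and in particular $\sigma_r\preceq h$. Repeating this step gives
\begin{equation}\label{EqDiv}
\sigma_r\preceq\sigma_s^kh\ \Longrightarrow\ d_{s,r}\preceq h\qquad(k\ge1,\ h\in A^+).
\end{equation}

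The next lemma is the ribbon argument of \cite{FRZ,Paris97}. We state it for an arbitrary action, since we shall apply it twice.

\begin{lemma}\label{LemRibbon}
Let $S'\subseteq S$ be such that $s*r\in S'$ for all $s\in S'$ and $r\in S\setminus\{s\}$. Suppose that $A$ acts on a set containing elements $x_s$ $(s\in S')$ with
$$\sigma_s\cdot x_s=x_s,\qquad d_{s,r}\cdot x_{s*r}=x_s\qquad(s\in S',\ r\in S\setminus\{s\}).$$
Let $s\in S'$, $g\in A$ and $k\ge1$. If $g^{-1}\sigma_s^kg\in A^+$, then there is $u\in S'$ with $g^{-1}\sigma_sg=\sigma_u$ and $g^{-1}\cdot x_s=x_u$.
\end{lemma}

\begin{proof}
First let $g\in A^+$. We use induction on $\ell(g)$, the case $g=1$ being trivial. Choose $r$ with $\sigma_r\preceq g$. If $r=s$, we replace $g$ by $\sigma_s^{-1}g$. If $r\ne s$, then $\sigma_r\preceq g\preceq\sigma_s^kg$, so $g=d_{s,r}g'$ with $g'\in A^+$ by \eqref{EqDiv}. Now
$$g^{-1}\sigma_sg=g'^{-1}\sigma_{s*r}\,g',\qquad g^{-1}\cdot x_s=g'^{-1}\cdot x_{s*r},$$
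and the induction hypothesis applies.

Taking $g=z$ shows that $z$ fixes every $x_s$. So the general case follows on replacing $g$ by $z^ng\in A^+$.
\end{proof}

The following lemma is a special case of a principle for abelian subgroups of Garside groups; compare \cite{LeeLee,CGGW}.

\begin{lemma}\label{LemMeet}
Let $v,v'\in A$ commute, and suppose that each is conjugate to an element of $A^+$. Then there is $h\in A$ such that $h^{-1}vh$ and $h^{-1}v'h$ both lie in $A^+$.
\end{lemma}

\begin{proof}
Write $v=gpg^{-1}$ with $p\in A^+$, and choose $n$ with $z^ng^{\pm1}\in A^+$. Then $z^{2n}v^i\in A^+$ for all $i\ge0$. The same argument applies to $v'$, so the set $E:=\{v^iv'^{\,j}\mid i,j\ge0\}$ lies in $z^{-c}A^+$ for some $c$. Left multiplication preserves $\preceq$, so $E$ has a greatest lower bound $h$, and $vh$ is the greatest lower bound of $vE$. Since $vE\subseteq E$, we get $h\preceq vh$, that is, $h^{-1}vh\in A^+$. Likewise $h^{-1}v'h\in A^+$.
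\end{proof}

\begin{proposition}\label{PropSpherical}
Every Coxeter graph of spherical type has property {\rm (B)}.
\end{proposition}

\begin{proof}
By \eqref{EqDelta}, Lemma~\ref{LemRibbon} applies to the conjugation action of $A$ on $\Omega$, with $S'=S$ and $x_s=\delta_s$. It shows that
\begin{equation}\label{EqStd}
\text{if $\omega\in\Omega$ and $\bar\omega^k\in A^+$ for some $k\ge1$, then $\omega=\delta_u$ for some $u\in S'$.}
\end{equation}

To prove (B1), we conjugate so that $\omega'=\delta_s$. Then $\bar\omega^k=\sigma_s^{2k}$, so $\omega=\delta_u$ by \eqref{EqStd}. As $\sigma_u^{2k}=\sigma_s^{2k}$, Theorem~\ref{ThmTits} gives $u=s$.

To prove (B2), we use Lemma~\ref{LemMeet} to conjugate $\bar\omega$ and $\bar\omega'$ into $A^+$ simultaneously. Then $\omega=\delta_s$ and $\omega'=\delta_r$ by \eqref{EqStd}, and we may assume that $s\ne r$. From $\sigma_s^2\sigma_r^2=\sigma_r^2\sigma_s^2$ and \eqref{EqDiv} we obtain $d_{s,r}\preceq\sigma_r^2$. No positive word for $\sigma_r^2$ involves $\sigma_s$, so $m_{sr}=2$. Hence $\delta_s$ and $\delta_r$ commute, by \eqref{EqDelta}.
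\end{proof}

Together with Theorem~\ref{ThmCriterion}, this proves the first assertion of Theorem~\ref{ThmA}.

\subsection{Type $\widetilde A_{n-1}$}

Let $n\ge3$, and let $\Gamma$ be the cycle with vertex set $\Z/n\Z$. Let $\rho$ be the automorphism of $\SA$ that adds $1$ to all indices. Put $B:=A\rtimes\langle\rho\rangle$ and $c:=\sigma_1\cdots\sigma_{n-1}$. By \cite{KP}, the group $B$ is the Artin group of spherical type $B_n$, with standard generators
$$\beta:=\rho c^{-1},\ \sigma_1,\ \dots,\ \sigma_{n-1},$$
where the label $4$ is between $\beta$ and $\sigma_1$. The group $B$ acts on $\SA$ by automorphisms, with $A$ acting by conjugation. This action is transitive on $\Omega$, and the map $x\mapsto\bar x$ is $B$-equivariant.

\begin{proposition}\label{PropAffine}
The Coxeter graph of type $\widetilde A_{n-1}$ has property {\rm (B)}.
\end{proposition}

\begin{proof}
We check the hypotheses of Lemma~\ref{LemRibbon} for the group $B$, with $S'=\{1,\dots,n-1\}$ and $x_i=\delta_i$. Those that do not involve $\beta$ hold by \eqref{EqDelta}. It remains to show that $\beta$ fixes $\delta_i$ for $2\le i\le n-1$, and that $\beta\sigma_1\beta$ fixes $\delta_1$.

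By \eqref{EqDelta} we have $c\cdot\delta_{i-1}=\delta_i$ for $2\le i\le n-1$. So $\beta\cdot\delta_i=\rho\cdot\delta_{i-1}=\delta_i$. Next,
$$\beta\sigma_1\beta=\rho\,(\sigma_2\cdots\sigma_{n-1})^{-1}\rho\,c^{-1}=\rho^2y^{-1},$$
where
$$y:=c\,\sigma_1\cdots\sigma_{n-2}=\sigma_1(\sigma_2\sigma_1)(\sigma_3\sigma_2)\cdots(\sigma_{n-1}\sigma_{n-2}).$$
By \eqref{EqDelta} we have $y\cdot\delta_{n-1}=\delta_1$. Hence $\beta\sigma_1\beta\cdot\delta_1=\rho^2\cdot\delta_{n-1}=\delta_1$.

Thus \eqref{EqStd} holds with $B^+$ in place of $A^+$. The rest of the proof of Proposition~\ref{PropSpherical} now applies, with the action of $B$ in place of conjugation and with Lemma~\ref{LemMeet} applied in $B$.
\end{proof}

\subsection{Complexes of cosets}

Let $\Gamma$ be arbitrary again. Let $\J$ be a family of subsets of $S$ that contains the singletons and is closed under taking subsets. We denote by $D(\J)$ the order complex of the set of cosets $gA_X$ $(g\in A,\ X\in\J)$, ordered by inclusion. For the family of spherical subsets, this is the \emph{Deligne complex}.

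We say that $D(\J)$ is $\mathrm{CAT}(0)$ if it carries an $A$-invariant $\mathrm{CAT}(0)$ metric in which its simplices are Euclidean. There are finitely many orbits of simplices. So such a metric is complete, and each geodesic segment is covered by finitely many simplices \cite[Chapter I.7]{BH}.

Recall that $A$ is of \emph{FC type} if every subset of $S$ without labels $\infty$ is spherical. It is \emph{two-dimensional} if spherical subsets have at most two elements, and \emph{locally reducible} if irreducible spherical subsets have at most two elements. These properties pass to standard parabolic subgroups.

\begin{theorem}\label{ThmCAT}
\begin{itemize}
\item[(a)] The Deligne complex is $\mathrm{CAT}(0)$ if $A$ is two-dimensional \cite{CD} or locally reducible \cite{Charney}.
\item[(b)] If $\J$ is the family of subsets without labels $\infty$, then $D(\J)$ is $\mathrm{CAT}(0)$ for every $\Gamma$ \cite{GP12}.
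\end{itemize}
\end{theorem}

We also need the retraction of pure Artin groups of \cite{GP12}, in the explicit form given in \cite{BP}. For $X\subseteq S$, there is a homomorphism $\pi_X:\PA\to\PA\cap A_X$ that is the identity on $\PA\cap A_X$. It is computed by reading a word from left to right. At a letter $\sigma_s^{\pm1}$, let $w$ be the shortest element of the coset $W_Xw'$, where $w'\in W$ is the image of the part already read. The letter is replaced by $\sigma_x^{\pm1}$ if $wsw^{-1}=x\in X$, and is deleted otherwise.

\begin{lemma}\label{LemRetract}
Let $\omega\in\Omega$ and $k\ge1$. If $\bar\omega^k\in A_X$, then $\bar\omega^k=\bar\omega'^{\,k}$ for some $\omega'\in\Omega_X$.
\end{lemma}

\begin{proof}
Apply the rule above to a word of the form $g\sigma_s^2g^{-1}$ for $\bar\omega$. If the letters of $g$ produce the word $h$, then those of $g^{-1}$ produce $h^{-1}$. So $\pi_X(\bar\omega)$ is either $1$ or $h\sigma_x^2h^{-1}$, with $h\in A_X$ and $x\in X$. Since $\pi_X(\bar\omega)^k=\bar\omega^k\ne1$, the second case occurs, and we take $\omega'=h\delta_xh^{-1}$.
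\end{proof}

The use of fixed sets in the next proof follows \cite{Godelle}.

\begin{proposition}\label{PropCosets}
If $D(\J)$ is $\mathrm{CAT}(0)$ and every $X\in\J$ has property {\rm (B)}, then $\Gamma$ has property {\rm (B)}.
\end{proposition}

\begin{proof}
We say that $\omega\in\Omega$ \emph{belongs to} the vertex $gA_X$ if $g^{-1}\omega g\in\Omega_X$. This does not depend on the representative $g$, and it implies that $\bar\omega$ fixes the vertex. The element $g\delta_sg^{-1}$ belongs to $gA_{\{s\}}$. It is the only element that does, since $\Omega_{\{s\}}=\{\delta_s\}$.

We claim that, for each $k\ge1$, the element $\omega$ belongs to every vertex fixed by $\bar\omega^k$. An element of $A$ that fixes a point also fixes the vertices of the smallest simplex containing that point. So the fixed set of $\bar\omega^k$ is a subcomplex, and it is connected because it is convex. It therefore suffices to take an edge $gA_X\subset gA_Y$ fixed by $\bar\omega^k$, and to show that $\omega$ belongs to both ends if it belongs to one.

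After conjugating, we may assume that $g=1$. If $\omega\in\Omega_X$, then $\omega\in\Omega_Y$. Conversely, let $\omega\in\Omega_Y$. Since $\bar\omega^k\in A_X$, Lemma~\ref{LemRetract} gives $\omega'\in\Omega_X\subseteq\Omega_Y$ with $\bar\omega^k=\bar\omega'^{\,k}$. By (B1) for $Y$, we have $\omega=\omega'\in\Omega_X$. This proves the claim.

To prove (B1), let $\bar\omega^k=\bar\omega'^{\,k}$ with $\omega'=g\delta_sg^{-1}$. Then $\bar\omega^k$ fixes $gA_{\{s\}}$. So $\omega$ belongs to this vertex, and $\omega=\omega'$.

To prove (B2), let $\bar\omega$ and $\bar\omega'$ commute. Then $\bar\omega'$ preserves the fixed set $C$ of $\bar\omega$, which is non-empty, closed and convex. The nearest point projection to $C$ of a fixed point of $\bar\omega'$ is fixed by both elements. Hence they fix a common vertex $gA_X$. By the claim, $g^{-1}\omega g$ and $g^{-1}\omega'g$ lie in $\Omega_X$, and they commute by (B2) for $X$.
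\end{proof}

\begin{proposition}\label{PropReduce}
If every irreducible subset of $S$ without labels $\infty$ has property {\rm (B)}, then $\Gamma$ has property {\rm (B)}.
\end{proposition}

\begin{proof}
Let $X$ be a subset without labels $\infty$, with irreducible components $X_1,\dots,X_p$. Then $A_X$ is the direct product of the $A_{X_i}$. By \eqref{EqDelta}, $\Omega_X$ is the union of the $\Omega_{X_i}$, and elements coming from different components commute. So $X$ has property (B). Now apply Proposition~\ref{PropCosets} and Theorem~\ref{ThmCAT}(b).
\end{proof}

\subsection{Proofs of Theorems~\ref{ThmA} and~\ref{ThmC}}

\begin{proof}[Proof of Theorem~\ref{ThmA}]
Let $X\subseteq S$ be irreducible and without labels $\infty$. If $\Gamma_X$ is spherical or of type $\widetilde A_n$, it has property (B) by Proposition~\ref{PropSpherical} or Proposition~\ref{PropAffine}. If $\Gamma_X$ has a $\mathrm{CAT}(0)$ Deligne complex, it has property (B) by Propositions~\ref{PropSpherical} and~\ref{PropCosets}. So $\eta$ is injective, by Proposition~\ref{PropReduce} and Theorem~\ref{ThmCriterion}. The last assertion follows from the definition of FC type and from Theorem~\ref{ThmCAT}(a).
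\end{proof}

For Theorem~\ref{ThmC} we use the main result of \cite{OAI}: in an Artin group of finite rank, every intersection of parabolic subgroups is parabolic.

\begin{proof}[Proof of Theorem~\ref{ThmC}]
Suppose that $\eta$ is injective on the elements with at most two singular crossings. If $\bar\omega$ and $\bar\omega'$ commute, then $\eta(\omega\omega')=\eta(\omega'\omega)$. This gives (B2).

Now let $\bar\omega^k=\bar\omega'^{\,k}$. Write $\bar\omega=v^2$ and $\bar\omega'=v'^2$, where $v$ and $v'$ are conjugates of standard generators. Then $\langle v\rangle\cap\langle v'\rangle$ is a non-trivial parabolic subgroup, so it contains an element on which $\ell$ takes the value $1$. That element equals both $v$ and $v'$. Hence $\eta(\omega)=\eta(\omega')$, which gives (B1).

By Theorem~\ref{ThmCriterion}, $\eta$ is injective. We have also shown that Birman's conjecture for a Coxeter graph is equivalent to property (B) for that graph. So the second assertion follows from Proposition~\ref{PropReduce}.
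\end{proof}

\subsection{Singular virtual braids}\label{SubVirtual}

The monoid $\SVB_n$ (see \cite{CPM,CG}) is generated by the singular Artin monoid of type $A_{n-1}$ and the group $\Sym(n)$. With $\rho_i:=(i,i+1)$, the additional relations are
$$\rho_ix_j=x_j\rho_i\quad(|i-j|\ge2),\qquad \rho_i\rho_{i+1}x_i=x_{i+1}\rho_i\rho_{i+1},$$
for $x=\sigma$ and for $x=\tau$. Omitting the $\tau_i$ gives the group $\VB_n$. The desingularisation map $\eta$ is defined as before, and is the identity on $\Sym(n)$.

Let $\Gamma_n$ be the Coxeter graph whose vertices are the ordered pairs $(i,j)$ of distinct elements of $\{1,\dots,n\}$, with the following labels. Disjoint pairs have label $2$. The pairs $(i,j)$ and $(j,k)$ have label $3$ when $i,j,k$ are distinct. All other labels are $\infty$.

For $w\in\Sym(n)$ with $w(1)=i$ and $w(2)=j$, put $\sigma_{(i,j)}:=w\sigma_1w^{-1}$ and $\tau_{(i,j)}:=w\tau_1w^{-1}$. By the relations above, these elements do not depend on the choice of $w$, and $x_{(i,i+1)}=x_i$. It is known that $\VB_n=A(\Gamma_n)\rtimes\Sym(n)$, with the $\sigma_{(i,j)}$ as standard generators of $A(\Gamma_n)$; see \cite{GP12}, where this is attributed to Rabenda.

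\begin{proof}[Proof of Theorem~\ref{ThmB}]
Regard the pairs as arrows on $\{1,\dots,n\}$. A set of pairs without labels $\infty$ is a disjoint union of directed paths and of directed cycles of length at least $3$. Its irreducible components therefore have types $A_k$ and $\widetilde A_k$. By Theorem~\ref{ThmA}, the desingularisation map $\eta_0$ of $\SA(\Gamma_n)$ is injective.

Each defining relation of $\SA(\Gamma_n)$ is a conjugate under $\Sym(n)$ of a relation of the singular braid monoid. So there is a homomorphism $\iota:\SA(\Gamma_n)\to\SVB_n$ that sends generators to the elements with the same names. Its image is normalised by $\Sym(n)$, so every element of $\SVB_n$ has the form $\iota(x)w$ with $w\in\Sym(n)$. We have
$$\eta(\iota(x)w)=\eta_0(x)\,w\ \in\ \Z[\VB_n]=\bigoplus_{w'\in\Sym(n)}\Z[A(\Gamma_n)]\,w'.$$
As $\eta_0(x)\ne0$ by Lemma~\ref{LemForm}, this element determines $w$ and $\eta_0(x)$, and hence also $x$.
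\end{proof}

\section{Open questions}

By Theorem~\ref{ThmCriterion} and Proposition~\ref{PropReduce}, the rest of Birman's conjecture would follow from property (B) for the irreducible Coxeter graphs without labels $\infty$. This suggests the following questions.

\begin{itemize}
\item[(a)] Does property (B) hold for all Euclidean Artin groups? Lemma~\ref{LemMeet} uses only a Garside structure, so the interval groups attached to Euclidean Coxeter elements are a natural tool.

\item[(b)] Is every Deligne complex $\mathrm{CAT}(0)$, as conjectured in \cite{CD}? By Theorem~\ref{ThmA}, this would give Birman's conjecture in full.

\item[(c)] In which other groups does the proof of Proposition~\ref{PropKey} have an analogue? For Dehn twists in a mapping class group, distinct conjugate elements may commute, so a substitute for fact (ii) would be needed.
\end{itemize}

\end{document}
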